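\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sc}{Sc}
\newcommand{\RP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dk}{\mathcal{D}}
\newcommand{\Bk}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hRW}{h_{\mathrm{RW}}}

\begin{document}

\title{A short proof of the Hochman--Solomyak theorem\\
on the dimension of Furstenberg measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
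\maketitle

\begin{abstract}
Let $\nu$ be the Furstenberg measure of a finitely supported probability
measure $\mu$ on $SL_2(\R)$ whose support generates an unbounded, totally
irreducible group. Hochman and Solomyak showed that $\nu$ is exact dimensional
and that, under a Diophantine condition,
\[
\dim\nu=\min\Bigl\{1,\frac{\hRW(\mu)}{2\chi(\mu)}\Bigr\}.
\]
We give a short, self-contained proof of both statements. We apply one random
matrix product to a bounded number of independent $\nu$-random points, and
estimate in two ways how much the images reveal about the product. The weak law
of large numbers takes the place of the inverse theorem for entropy.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finitely supported probability measure $\mu$ on $G=SL_2(\R)$, and let $G$
act on the space $\RP$ of lines through the origin of $\R^2$. A probability
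measure $\nu$ on $\RP$ is \emph{stationary} if $\nu=\sum_g\mu(g)\,g\nu$. We
assume throughout that the group $G_\mu$ generated by $\supp\mu$ is unbounded
and totally irreducible, the latter meaning that it leaves no non-empty finite
subset of $\RP$ invariant. There is then only one stationary measure $\nu$, the
\emph{Furstenberg measure}. It is \emph{exact dimensional}, with
$\dim\nu=\alpha$, if $\log\nu(B_r(x))/\log r\to\alpha$ as $r\to0$ for
$\nu$-a.e.\ $x$. Hochman and Solomyak \cite{HS} computed this dimension under a
mild separation hypothesis, and our purpose is to give a short proof of their
theorem.

The statement requires some notation. Let $g_1,g_2,\ldots$ be independent
matrices with law $\mu$, and let $Z_n=g_1\cdots g_n$, whose law is the
convolution power $\mu^{\star n}$. The Lyapunov exponent and the random walk
entropy of $\mu$ are
\[
\chi=\chi(\mu)=\lim_{n\to\infty}\frac1n\log\|Z_n\|\quad\text{(a.s.)},\qquad
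\hRW(\mu)=\lim_{n\to\infty}\frac1nH(Z_n),
\]
where $H$ is Shannon entropy and logarithms are to base $2$. Let $d$ be a
left-invariant Riemannian metric on $G$. The set $\supp\mu$ is
\emph{Diophantine} if there is a $c>0$ such that, for every $n$, distinct
elements of $\supp\mu^{\star n}$ are more than $c^n$ apart.

\begin{thm}[Hochman--Solomyak]\label{thm:main}
Suppose that $\mu$ is finitely supported and $G_\mu$ is unbounded and totally
irreducible. Then $\nu$ is exact dimensional. If $\supp\mu$ is Diophantine, then
\begin{equation}\label{eq:main}
\dim\nu=\min\Bigl\{1,\frac{\hRW(\mu)}{2\chi(\mu)}\Bigr\},
\end{equation}
and if moreover $\supp\mu$ freely generates a semigroup, then $\hRW(\mu)$ may be
replaced by $H(\mu)$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The proof takes for granted the theorems of Furstenberg and Oseledets
(stated in Section~\ref{sec:FO}), the ergodic theorem, Lebesgue's
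differentiation theorem, and the basic properties of entropy and mutual
information. No result of \cite{HS} is used.
\item The argument needs less than the Diophantine condition. It suffices that
for some $C$ and infinitely many $n$, the distances between elements of
$\supp\mu^{\star n}$ meet at most $Cn$ of the intervals $(2^{-t-1},2^{-t}]$,
$t=0,1,2,\ldots$, however small these intervals are. See
Remark~\ref{rem:scales}.
\end{enumerate}
\end{rem}

Here is the idea. Write $\alpha=\dim\nu$. Apply $Z_n$ to $k$ independent points
with law $\nu$, and suppose that we are shown only the $k$ images. A single
image carries $2\chi\alpha n$ bits of information about $Z_n$. We prove two
things.
\begin{enumerate}
\item[(A)] For fixed $k$, all the images together carry only
$2\chi\alpha n+o(n)$ bits. The reason is that they lie within about
$2^{-2\chi n}$ of each other, so they all carry the same bits.
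\item[(B)] If $\alpha<1$ and $k$ is a large constant, the images determine $Z_n$
up to $\delta n$ bits, with $\delta$ as small as we like. The reason is that
$\nu$ is not close to invariant, at any small scale, under elements of $G$ of
that size. So at each scale a sample of size $k$ will usually expose a wrong
guess for $Z_n$, and by the Diophantine condition there are only $O(n)$ scales
to examine.
\end{enumerate}
Thus $\alpha<1$ implies $H(Z_n)\le(2\chi\alpha+\delta)n+o(n)$, which is the hard
half of \eqref{eq:main}.

The proof in \cite{HS} rests on Hochman's inverse theorem for the entropy of
convolutions on $\R$ \cite{Hochman}, which is carried over to the action of $G$
by linearizing the convolutions of component measures. Rapaport and Ren
\cite{RR} have since treated the complex projective line. Kittle's variance
summation method \cite{Kittle}, introduced to study absolute continuity of
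Furstenberg measures, was used by Kittle and Kogler \cite{KK25} to prove
Hochman's theorem on self-similar measures without the inverse theorem. For
self-similar measures on $\R$ the separation hypothesis was recently removed
altogether \cite{OpenAI,KK26}, by arguments that depend on the commutativity of
addition. (The paper \cite{KK26} also announces supplementary notes with a short
proof of Hochman's theorem for self-similar measures, which we have not seen.)
These methods proceed by showing that convolution increases entropy or
smoothness. We prove no statement of that kind, and need no component measures,
multiscale entropy formulas or normal approximation. As far as we know, the
comparison of (A) with (B) is new.

Several ingredients are borrowed. The relation between dimension and Furstenberg
entropy is Ledrappier's \cite{Ledrappier}, and our proof of exact dimensionality
is a shortened form of the telescoping argument of \cite[Section~3.3]{HS}; see
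also Feng and Hu \cite{FH}. Lemma~\ref{lem:porous} is a version of the entropy
porosity of \cite[Section~5.2]{HS}, with a different proof. Related
non-saturation statements are in \cite[Lemma~13]{BV} and \cite{OpenAI}, and the
latter iterates a small translation much as we do below. Bounding the
conditional entropy of $Z_n$ by following a geodesic ray, and by revealing a
little extra information, is familiar from the theory of Poisson boundaries
\cite{Kaimanovich,CFFT}. Testing a sample against a finite net of functions is a
standard device in statistics, see e.g.\ \cite{Yatracos}.

\subsection*{Organization}

Section~\ref{sec:geometry} collects elementary facts about $G$ and its action.
In Section~\ref{sec:furstenberg} we prove exact dimensionality. In
Section~\ref{sec:information} we prove (A) and reduce the theorem to (B), which
is proved in Section~\ref{sec:porosity}.

\subsection*{Notation}

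\begin{tabular}{ll}
\hline
$\RP$, $d_{\RP}$, $B_r(x)$ & The projective line, identified with $\R/\Z$; its metric; an open ball.\\
$\Dk_t$, $\Dk_t(x)$ & The partition of $\RP$ into $2^t$ equal arcs; the atom containing $x$.\\
$\nu(f)$ & $\int f\,d\nu$.\\
$\mathfrak g$, $|u|$ & Traceless $2\times2$ matrices, with the norm given by the Riemannian metric.\\
$\Sc(F)$ & The scales of a finite set $F\subseteq G$ (Section~\ref{sec:metric}).\\
$X$, $X_n$, $Q_n$, $W_n$ & See Section~\ref{sec:FO}.\\
$I(\cdot\,;\cdot)$, $H(\cdot\,|\,\cdot)$ & Mutual information and conditional entropy.\\
\hline
\end{tabular}

\section{Geometry of the group and its action}\label{sec:geometry}

\subsection{Contraction on the projective line}

We identify $x\in\R/\Z$ with the line spanned by $(\cos\pi x,\sin\pi x)$. Since
$g\in G$ preserves area, the induced map of $\RP$ has derivative
$g'(x)=\|gv\|^{-2}$, where $v$ is a unit vector in $x$. As $\|g^{-1}\|=\|g\|$,
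both $g$ and $g^{-1}$ are $\|g\|^2$-Lipschitz on $\RP$. For $x\in[0,1)$ let
$R_x$ be the rotation by $\pi x$.

\begin{lem}\label{lem:diagonal}
Let $s\ge1$ and $Q=R_x\diag(s,s^{-1})$, so that $Q$ maps $0\in\RP$ to $x$.
\begin{enumerate}
\item[{\rm(i)}] If $s^2r\le1/4$, then $Q^{-1}B_r(x)=B_{r'}(0)$ with
$s^2r/2\le r'\le2s^2r$.
\item[{\rm(ii)}] If $d_{\RP}(y,1/2)\ge\rho>0$, then
$d_{\RP}(Qy,x)\le s^{-2}\rho^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Qy=x+\theta$, where $\tan\pi\theta=s^{-2}\tan\pi y$. Now use
$\tan\pi\theta\ge\pi\theta$ on $[0,1/2)$ and $\tan\pi\theta\le4\theta$ on
$[0,1/4]$, and in (ii) also $|\tan\pi y|\le\cot\pi\rho\le1/(\pi\rho)$.
\end{proof}

\subsection{Counting in the left-invariant metric}\label{sec:metric}

We say that $g,g'\in G$ \emph{differ at scale} $t\in\Z$ if
$2^{-t-1}<d(g,g')\le2^{-t}$. For a finite set $F\subseteq G$, let $\Sc(F)$ be
the set of scales at which pairs of its elements differ.

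\begin{lem}\label{lem:counting}
\begin{enumerate}
\item[{\rm(i)}] There is a constant $K$ such that $|F|\le K^{|\Sc(F)|}$ for
every finite $F\subseteq G$ of diameter at most $1$.
\item[{\rm(ii)}] For $r>0$ and $R\ge1$, the set $\{g\in G:\|g\|\le R\}$ can be
partitioned into $O_r(R^8)$ Borel sets of diameter at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
On bounded subsets of $G$ the metric $d$ is bi-Lipschitz equivalent to the norm
metric. So by left invariance there is a $K$ such that every set of diameter at
most $2^{-t}$, $t\ge0$, splits into $K$ sets of diameter at most $2^{-t-1}$. We
prove (i) by induction on $|\Sc(F)|$. If $\Sc(F)$ is empty then $|F|\le1$.
Otherwise split $F$ in this way with $t=\min\Sc(F)$. Each piece has fewer scales
than $F$, since $t$ is not among them.

For (ii), cut the space of matrices into cubes of side $a/R$. The set meets
$O_a(R^8)$ cubes. If two of its elements $g,g'$ lie in one cube then
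$\|g^{-1}g'-1_G\|\le R\|g'-g\|=O(a)$, so $d(g,g')\le r$ when $a$ is small in
terms of $r$.
\end{proof}

\section{Furstenberg measure and its exact dimension}\label{sec:furstenberg}

\subsection{Consequences of the theorems of Furstenberg and Oseledets}\label{sec:FO}

We use the following classical results, see \cite{Furstenberg,Oseledets} and
\cite[Part~A]{BL}. The second is Oseledets's theorem for the products
$Z_n^{-1}=g_n^{-1}\cdots g_1^{-1}$.

\begin{thm}[Furstenberg, Oseledets]\label{thm:FO}
Under our assumptions on $\mu$:
\begin{enumerate}
\item[{\rm(i)}] $\chi>0$, and the stationary measure $\nu$ is unique and has no
atoms.
\item[{\rm(ii)}] Almost surely there is a unique line $X\in\RP$, depending
measurably on $(g_n)$, such that $\frac1n\log\|Z_n^{-1}v\|\to-\chi$ for
$0\ne v\in X$.
\end{enumerate}
\end{thm}

Let $S$ be the shift on the sequences $(g_n)$ and put $X_n=X\circ S^n$. By the
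uniqueness in (ii),
\[
X=Z_nX_n,
\]
and $X_n$ is independent of $Z_n$. Taking $n=1$ shows that the law of $X$ is
stationary, so $X$ and all the $X_n$ have law $\nu$.

The point $X$ determines $Z_n$ up to a factor of subexponential size. Indeed,
write
\[
Z_n=Q_nW_n,\qquad\text{where}\quad Q_n=R_X\diag(2^{\chi n},2^{-\chi n}).
\]
The columns of $W_n^{-1}=Z_n^{-1}Q_n$ are $2^{\chi n}Z_n^{-1}v$ and
$2^{-\chi n}Z_n^{-1}v^\perp$, with $v,v^\perp$ orthonormal and $v\in X$. Both
have length at most $2^{o(n)}$, so
\begin{equation}\label{eq:ray}
\log\|W_n\|=o(n)\qquad\text{almost surely.}
\end{equation}

\begin{lem}\label{lem:contraction}
Let $\eps>0$.
\begin{enumerate}
\item[{\rm(i)}] Let $r_N=2^{-(2\chi+\eps)N}$. Almost surely, for all large $N$,
the arcs $Z_n^{-1}B_{r_N}(X)$, $0\le n\le N$, have length at most
$2^{-\eps N/2}$, and the last of them contains $B_{2^{-2\eps N}}(X_N)$.
\item[{\rm(ii)}] Almost surely $Z_n'(X_n)=2^{-2\chi n+o(n)}$.
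\item[{\rm(iii)}] If $\xi$ has law $\nu$ and is independent of $(g_n)$, then
$\Prob\bigl(d_{\RP}(Z_n\xi,X)<2^{-(2\chi-\eps)n}\bigr)\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:diagonal}(i), $Q_n^{-1}B_{r_N}(X)$ is a ball about $0$
whose radius is within a factor $2$ of $2^{2\chi(n-N)-\eps N}$. The map
$W_n^{-1}$ sends $0$ to $X_n$, and by \eqref{eq:ray} it distorts distances by a
factor $2^{o(N)}$, uniformly in $n\le N$.

(ii) For a unit vector $v\in X$ we have
$Z_n'(X_n)=1/(Z_n^{-1})'(X)=\|Z_n^{-1}v\|^2$.

(iii) Since $\nu$ has no atoms, $\sup_y\nu(B_{1/n}(y))\to0$. So with probability
tending to $1$, the point $\xi$ is at least $1/n$ away from $W_n^{-1}(1/2)$.
Then $d_{\RP}(W_n\xi,1/2)\ge n^{-1}\|W_n\|^{-2}$, and
Lemma~\ref{lem:diagonal}(ii) gives
$d_{\RP}(Z_n\xi,X)\le n\|W_n\|^22^{-2\chi n}$. Apply \eqref{eq:ray}.
\end{proof}

\subsection{Exact dimensionality}

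By stationarity, $g\nu\le\nu/\mu(g)$ for $g\in\supp\mu$. Let
$\varphi_g=d(g\nu)/d\nu$. For open arcs $J\ni X$ and $\delta>0$, put
\[
\psi=\log\varphi_{g_1}(X),\qquad
\psi_J=\log\frac{g_1\nu(J)}{\nu(J)},\qquad
\Delta_\delta=\sup_{J\ni X,\ |J|<\delta}|\psi_J-\psi|.
\]
These are a.s.\ well defined, because given $g_1$ the law of $X$ is $g_1\nu$.

\begin{lem}\label{lem:differentiation}
The function $\psi$ is integrable, and $\E\Delta_\delta\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
Almost surely $\psi_J\to\psi$ as $J$ shrinks to $X$. This is Lebesgue's
differentiation theorem, after using the distribution function of $\nu$ to turn
$\nu$ into Lebesgue measure. By dominated convergence it is enough to show that
$\sup_{J\ni X}|\psi_J|$ is integrable.

From above, $\psi_J\le\max_{g\in\supp\mu}\log(1/\mu(g))$. For the lower tail fix
$g\in\supp\mu$ and $s>0$, and let $A$ be the union of all open arcs $J$ with
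$g\nu(J)<2^{-s}\nu(J)$. A compact subset of $A$ is covered by finitely many such
arcs, and a minimal cover by arcs covers no point more than twice. Hence
$g\nu(A)\le2^{1-s}$, and so $\Prob(\inf_{J\ni X}\psi_J<-s)\le2^{1-s}$.
\end{proof}

The number $h_F=\E\psi$ is the Furstenberg entropy of $\nu$.

\begin{thm}\label{thm:exact}
The measure $\nu$ is exact dimensional, of dimension $\alpha=h_F/2\chi$.
\end{thm}

\begin{proof}
Fix $\eps>0$, and for large $N$ let $J_n=Z_n^{-1}B_{r_N}(X)$ be the arcs of
Lemma~\ref{lem:contraction}(i). Since $\nu(J_n)=g_n\nu(J_{n-1})$,
\begin{equation}\label{eq:telescope}
-\log\nu(B_{r_N}(X))=\sum_{n=1}^N\log\frac{g_n\nu(J_{n-1})}{\nu(J_{n-1})}
-\log\nu(J_N).
\end{equation}
The arc $J_{n-1}$ contains $X_{n-1}$. Given $\delta>0$, all these arcs are
shorter than $\delta$ once $N$ is large, and then the $n$-th summand is within
$\Delta_\delta\circ S^{n-1}$ of $\psi\circ S^{n-1}$. By the ergodic theorem and
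Lemma~\ref{lem:differentiation}, the sum is a.s.\ $Nh_F+o(N)$.

Next, divide $\RP$ into $O(2^{2\eps N})$ arcs shorter than $2^{-2\eps N}$. The
probability that $X_N$ falls in one whose $\nu$-mass is less than $2^{-3\eps N}$
is $O(2^{-\eps N})$. By Borel--Cantelli and Lemma~\ref{lem:contraction}(i),
a.s.\ $0\le-\log\nu(J_N)\le3\eps N$ for all large $N$.

As $r_{N+1}/r_N$ is constant, \eqref{eq:telescope} now shows that a.s.\ every
limit point of $\log\nu(B_r(X))/\log r$, as $r\to0$, lies between
$h_F/(2\chi+\eps)$ and $(h_F+3\eps)/(2\chi+\eps)$. Let $\eps\to0$ along a
sequence.
\end{proof}

\section{Information and dimension}\label{sec:information}

\subsection{Preliminaries on mutual information}

The mutual information $I(U;V)$ of two random variables is the relative entropy
of their joint law with respect to the product $P_U\times P_V$ of their laws.
When $U$ takes finitely many values it equals $H(U)-H(U\,|\,V)$. We use the
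chain rule and the data processing inequality freely, see \cite{Gray}. Applying
the latter to the indicator of a Borel set $A$ gives
\begin{equation}\label{eq:event}
I(U;V)\ge\Prob\bigl((U,V)\in A\bigr)\cdot\log\frac1{(P_U\times P_V)(A)}-1.
\end{equation}

Given $Z_n$, the law of $X$ is $Z_n\nu$, and by the chain rule for
Radon--Nikodym derivatives
$\frac{dZ_n\nu}{d\nu}(X)=\prod_{j=1}^n\varphi_{g_j}(X_{j-1})$. So by
Theorem~\ref{thm:exact},
\begin{equation}\label{eq:one}
I(Z_n;X)=\E\log\frac{dZ_n\nu}{d\nu}(X)=nh_F=2\chi\alpha n.
\end{equation}

\subsection{Several points carry no more information than one}

Fix $k$. Let $\xi_1=X_n$, and let $\xi_2,\ldots,\xi_k$ have law $\nu$ and be
independent of each other and of the sequence $(g_j)$. Then
$\xi=(\xi_1,\ldots,\xi_k)$ has law $\nu^k$ and is independent of $Z_n$. With $G$
acting coordinatewise on $\RP^k$, put
\[
Y=(Y_1,\ldots,Y_k)=Z_n\xi,
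\]
and note that $Y_1=X$. We suppress the dependence of $\xi$ and $Y$ on $n$ and
$k$.

\begin{prop}\label{prop:A}
For every fixed $k$ we have $I(Z_n;Y)\le2\chi\alpha n+o(n)$.
\end{prop}

\begin{proof}
By \eqref{eq:one} and the chain rule, it suffices to show that
$I(Z_n;Y_i\,|\,Y_{<i})=o(n)$ for $2\le i\le k$, where
$Y_{<i}=(Y_1,\ldots,Y_{i-1})$. Given $Z_n$, the point $Y_i$ is independent of
$Y_{<i}$, and the pair $(Z_n,Y_i)$ has the same law as $(Z_n,X)$. Therefore
\[
I(Z_n;Y_i\,|\,Y_{<i})=I(Z_n;Y_i)-I(Y_{<i};Y_i)\le2\chi\alpha n-I(X;Y_i).
\]
For small $\eps>0$ let $r=2^{-(2\chi-\eps)n}$ and
\[
A=\bigl\{(x,y)\in\RP^2:\ d_{\RP}(x,y)<r\ \text{ and }\
\nu(B_r(x))\le r^{\alpha-\eps}\bigr\}.
\]
Then $(\nu\times\nu)(A)\le r^{\alpha-\eps}$, whereas $\Prob((X,Y_i)\in A)\to1$
by Lemma~\ref{lem:contraction}(iii) and Theorem~\ref{thm:exact}. By
\eqref{eq:event}, $I(X;Y_i)\ge(\alpha-\eps)(2\chi-\eps)n-o(n)$. Since $\eps$ is
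arbitrary, we are done.
\end{proof}

\subsection{Reduction of the theorem to a conditional entropy bound}

The next section is devoted to the following statement.

\begin{prop}\label{prop:B}
Suppose that $\alpha<1$ and $\supp\mu$ is Diophantine. For every $\delta>0$
there is a $k$ such that $H(Z_n\,|\,Y)\le\delta n$ for all large $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:B}]
Exact dimensionality is Theorem~\ref{thm:exact}. Clearly $\alpha\le1$, and by
\eqref{eq:one} we have $2\chi\alpha n\le H(Z_n)$, so $\alpha\le\hRW(\mu)/2\chi$.
This proves \eqref{eq:main} when $\alpha=1$. When $\alpha<1$,
Propositions~\ref{prop:A} and~\ref{prop:B} give, for each $\delta>0$ and a
suitable $k$,
\[
H(Z_n)=I(Z_n;Y)+H(Z_n\,|\,Y)\le(2\chi\alpha+\delta)n+o(n).
\]
Hence $\hRW(\mu)\le2\chi\alpha$, and \eqref{eq:main} holds again. Finally, in
the free case $H(Z_n)=nH(\mu)$.
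\end{proof}

\section{Porosity, sampling, and the end of the proof}\label{sec:porosity}

In this section we assume that $\alpha<1$. Fix $\alpha<\gamma<\beta<1$ and put
$\kappa=1-\gamma/\beta>0$.

\subsection{Porosity}

We first show that at every small scale, a definite part of $\nu$ lies on a
sparse set.

\begin{lem}\label{lem:porous}
There are arbitrarily large integers $M$ with the following property. For every
sufficiently large $t$ there is a union $E$ of atoms of $\Dk_t$, with
$\nu(E)\ge\kappa$, such that each atom of $\Dk_{t-M}$ contains at most
$2^{\beta M}$ of these atoms.
\end{lem}

\begin{proof}
Let $M=\lceil2\chi m\rceil$ with $m$ a large integer. We have
\begin{align*}
H(\Dk_t(X))&\le I(Z_m;X)+H(\Dk_t(X)\,|\,Z_m)\\
&\le\alpha M+H(\Dk_{t-M}(X_m))+H\bigl(\Dk_t(X)\,\big|\,Z_m,\Dk_{t-M}(X_m)\bigr).
\end{align*}
For $t$ large in terms of $m$, the derivative of each of the finitely many
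values of $Z_m$ varies by a factor of at most $2$ on each atom of $\Dk_{t-M}$.
Then the arc $Z_m\Dk_{t-M}(X_m)$, which contains $X$, meets at most
$2+2^{M+1}Z_m'(X_m)$ atoms of $\Dk_t$. So the last term above is at most
\[
\E\log\bigl(2+2^{M+1}Z_m'(X_m)\bigr).
\]
This does not depend on $t$, and it is $o(m)$ by Lemma~\ref{lem:contraction}(ii)
and bounded convergence, since $\log\|Z_m\|=O(m)$ surely. Both $X$ and $X_m$
have law $\nu$. Thus for $m$ large, and then $t$ large,
\[
\int\log\frac{\nu(\Dk_{t-M}(x))}{\nu(\Dk_t(x))}\,d\nu(x)
=H(\Dk_t(X))-H(\Dk_{t-M}(X))\le\gamma M.
\]
Let $E$ be the union of the atoms of $\Dk_t$ of positive mass on which the
integrand is at most $\beta M$. The integrand is non-negative, so
$\nu(E)\ge\kappa$ by Markov's inequality. Each atom in $E$ has at least a
$2^{-\beta M}$-fraction of the mass of the atom of $\Dk_{t-M}$ containing it,
which gives the other claim.
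\end{proof}

\subsection{Small elements of $G$ move the measure}

An arithmetic progression seldom visits a sparse set, and the orbits of an
element close to $1_G$ are nearly arithmetic progressions. This gives the next
lemma. Let $\mathcal S=\{u\in\mathfrak g:1/4\le|u|\le2\}$.

\begin{lem}\label{lem:move}
There is an integer $L$ with the following property. For every sufficiently
large $t$ there is a $2^t$-Lipschitz function $f:\RP\to[0,1]$ such that for
every $u\in\mathcal S$,
\[
\nu\bigl(f\circ\exp(j2^{-t}u)\bigr)\le\nu(f)-\kappa/2\qquad
\text{for some }1\le j\le L.
\]
\end{lem}

\begin{proof}
Let $V_u(x)=\frac{d}{ds}\big|_{s=0}\exp(su)x$. This is continuous in $(u,x)$,
and for $u\ne0$ it vanishes only at the eigenlines of $u$, of which there are at
most two. There is a $0<\rho<1$ such that
\[
\nu\{x:|V_u(x)|<\rho\}\le\kappa/4\qquad\text{for all }u\in\mathcal S.
\]
For otherwise, passing to a limit in the compact set $\mathcal S$, we would find
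a $u$ whose eigenlines have mass at least $\kappa/4$, whereas $\nu$ has no
atoms.

Take $M$ and $E$ from Lemma~\ref{lem:porous}, and put $L=2^M$, $r=2^{-t}$ and
\[
f(x)=\max\{0,\,1-d_{\RP}(x,E)/r\}.
\]
Then $\nu(f)\ge\kappa$. In what follows the implied constants depend only on the
norm on $\mathfrak g$. Suppose that $u\in\mathcal S$ and $|V_u(x)|\ge\rho$. By
Taylor's formula,
\[
\exp(jru)x=x+jrV_u(x)+O(L^2r^2),\qquad1\le j\le L.
\]
So for $t$ large in terms of $L$ and $\rho$, these $L$ points are
$\rho r/2$-separated and lie in an arc of length $O(Lr)$. The $r$-neighborhood
of this arc meets $O(1)$ atoms of $\Dk_{t-M}$, and hence $O(L^\beta)$ of the
atoms that make up $E$. Each of those is within distance $r$ of $O(1/\rho)$ of
the points. Therefore $\sum_{j=1}^Lf(\exp(jru)x)=O(L^\beta/\rho)$. Integrating
over $x$, and using $f\le1$ where $|V_u|<\rho$, we get
\[
\frac1L\sum_{j=1}^L\nu\bigl(f\circ\exp(jru)\bigr)
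\le\frac\kappa4+O\Bigl(\frac{L^{\beta-1}}\rho\Bigr).
\]
If $M$ was chosen large enough, this is at most $\kappa/2\le\nu(f)-\kappa/2$.
\end{proof}

\subsection{A sample of bounded size detects the motion}

The essential point in the next proposition is that $k$ does not depend on $t$.

\begin{prop}\label{prop:sample}
There is a $t_0\ge0$ such that for every $\eps>0$ there is a $k$ with the
following property. For every integer $t\ge t_0$ there is a Borel set
$T_t\subseteq\RP^k$ with $\nu^k(T_t)>1-\eps$, such that
$T_t\cap hT_t=\emptyset$ whenever $h$ and $1_G$ differ at scale $t$.
\end{prop}

\begin{proof}
Let $L$ and $f$ be as in Lemma~\ref{lem:move}. Choose $t_0$ so large that for
$t\ge t_0$ the lemma applies, $2^{-t}\cdot2L\le1$, and every $h$ that differs
from $1_G$ at scale $t$ has the form $\exp(2^{-t}u)$ with $u\in\mathcal S$. The
last requirement can be met because $\exp$ is a diffeomorphism near $0$ and
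$d(\exp w,1_G)/|w|\to1$ as $w\to0$.

For $v\in\mathfrak g$ with $|v|\le2L$ let $f_v=f\circ\exp(2^{-t}v)$. Since $f$
is $2^t$-Lipschitz,
\[
\|f_v-f_w\|_\infty\le C_0|v-w|,
\]
with $C_0$ independent of $t$. Put $\eta=\kappa/(4L)$, and let $T_t$ be the
(open) set of $y\in\RP^k$ such that
\begin{equation}\label{eq:typical}
\Bigl|\frac1k\sum_{i=1}^kf_v(y_i)-\nu(f_v)\Bigr|<\eta\qquad
\text{for all }|v|\le2L.
\end{equation}
Fix a finite $\eta/(3C_0)$-dense subset $\mathcal N$ of the ball $|v|\le2L$, the
same for all $t$. For \eqref{eq:typical} it suffices that the left-hand side be
less than $\eta/3$ for all $v\in\mathcal N$. By Chebyshev's inequality,
$\nu^k(T_t)\ge1-9|\mathcal N|/(k\eta^2)$, and this exceeds $1-\eps$ for a $k$
independent of $t$.

Suppose now that $y$ and $hy$ both lie in $T_t$, where $h=\exp(2^{-t}u)$ and
$u\in\mathcal S$. Since $f_{(j+1)u}=f_{ju}\circ h$, the average of $f_{(j+1)u}$
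over the coordinates of $y$ equals the average of $f_{ju}$ over those of $hy$.
So by \eqref{eq:typical},
\[
|\nu(f_{(j+1)u})-\nu(f_{ju})|<2\eta\qquad\text{for }0\le j<L.
\]
Summing, $|\nu(f_{ju})-\nu(f)|<2L\eta=\kappa/2$ for all $j\le L$. This
contradicts Lemma~\ref{lem:move}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:B}}

We reveal, in addition to $Y$, the rough position of $W_n$ and the scales at
which $\xi$ is atypical. This costs little, and it leaves few candidates for
$Z_n$.

Fix $0<\eps<1/2$ and take $t_0$, $k$ and $T_t$ from
Proposition~\ref{prop:sample}. Let $\Sigma_n$ be the set of $t\ge t_0$ in
$\Sc(\supp\mu^{\star n})$. By the Diophantine condition there is a $C$,
independent of $\eps$, such that
\begin{equation}\label{eq:scales}
|\Sigma_n|\le Cn.
\end{equation}
Consider the random set $\Bk=\{t\in\Sigma_n:\xi\notin T_t\}$. Each $t$ belongs
to it with probability less than $\eps$. So, writing $H(\eps)$ for the entropy
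of $(\eps,1-\eps)$,
\[
\E|\Bk|\le C\eps n\qquad\text{and}\qquad H(\Bk)\le CH(\eps)n.
\]
By Lemma~\ref{lem:counting}(ii), partition $\{g:\|g\|\le2^{\eps n}\}$ into
$O(2^{8\eps n})$ cells of diameter at most $2^{-t_0}$. Let $U$ be the cell
containing $W_n$, with $U=\emptyset$ if there is none. Then
$H(U)\le8\eps n+O(1)$, and $\Prob(U=\emptyset)\to0$ by \eqref{eq:ray}.

If $U\ne\emptyset$, then $Z_n$ belongs to the set
\[
F=\bigl\{g\in\supp\mu^{\star n}\cap Q_nU:\
g^{-1}Y\in T_t\ \text{ for all }t\in\Sigma_n\setminus\Bk\bigr\}.
\]
This set is determined by $Y$, $\Bk$ and $U$, because $Q_n$ is a function of
$Y_1=X$. By left invariance its diameter is at most $2^{-t_0}$, so
$\Sc(F)\subseteq\Sigma_n$. Suppose that $g,g'\in F$ differ at scale $t$. Then
$h=g^{-1}g'$ differs from $1_G$ at scale $t$, and it maps $(g')^{-1}Y$ to
$g^{-1}Y$. These two points cannot both lie in $T_t$, so $t\in\Bk$. Thus
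$\Sc(F)\subseteq\Bk$, and Lemma~\ref{lem:counting}(i) gives $|F|\le K^{|\Bk|}$.

If $U=\emptyset$ we use instead the fact that $Z_n$ takes at most
$|\supp\mu|^n$ values. Altogether,
\begin{align*}
H(Z_n\,|\,Y)&\le H(\Bk)+H(U)+H(Z_n\,|\,Y,\Bk,U)\\
&\le H(\Bk)+H(U)+\E|\Bk|\cdot\log K+\Prob(U=\emptyset)\cdot n\log|\supp\mu|\\
&\le\bigl(CH(\eps)+8\eps+C\eps\log K\bigr)n+o(n).
\end{align*}
For $\eps$ small enough the coefficient of $n$ is less than $\delta$. This
proves Proposition~\ref{prop:B}, and with it Theorem~\ref{thm:main}.\qed

\begin{rem}\label{rem:scales}
The Diophantine condition was used only through \eqref{eq:scales}. Since
$H(Z_n)/n$ converges, \eqref{eq:main} follows as soon as \eqref{eq:scales} holds
for infinitely many $n$. We do not know how to dispense with it altogether.
\end{rem}

\end{document}
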